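\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper, margin=1.4in]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vB}{\mathcal{B}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\LMod}{\operatorname{LMod}}
\newcommand{\SMod}{\operatorname{SMod}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\p}[1]{\smallskip\noindent{\bf #1.}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{ques}{Question}

\title[Crossing numbers and balanced superelliptic covers]{Crossing Numbers and the Liftable Mapping Class Group of Balanced Superelliptic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{mapping class groups, cyclic branched covers, braid groups, abelianization}
\subjclass[2020]{Primary: 57K20; secondary: 20F36.}

\begin{document}

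\begin{abstract}
Ghaswala and Winarski determined the abelianization of the liftable mapping class group of a balanced superelliptic cover by constructing a finite presentation of the group. We give a short proof that needs no such presentation. It is enough to count the crossings of a braid, keeping those between strands of equal parity apart from those between strands of opposite parity. It follows that the balanced superelliptic mapping class group has first Betti number one. The same count also gives the exact abelianization of that group, which was first found by Hirose and Omori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p:\Sigma_g\to\Sigma_0$ be a cyclic branched cover of the sphere, with branch set $\vB$ and deck group $\langle\zeta\rangle$. Write $\Mod(\Sigma_0,\vB)$ for the group of isotopy classes of orientation preserving homeomorphisms of the pair $(\Sigma_0,\vB)$. The classes that lift to $\Sigma_g$ form the {\it liftable mapping class group}, and their lifts form the {\it symmetric mapping class group}, a subgroup of $\Mod(\Sigma_g)$.

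\p{The balanced family} Fix integers $n\geq1$ and $k\geq3$ and distinct complex numbers $a_1,\ldots,a_{2n+2}$. The {\it balanced superelliptic cover} of degree $k$ is the projection to the $x$-line of the smooth projective model of
\begin{equation}\label{curve}
y^k=\prod_{j=1}^{n+1}(x-a_{2j-1})(x-a_{2j})^{k-1}.
\end{equation}
Its branch set is $\vB=\{a_1,\ldots,a_{2n+2}\}$ and its genus is $g=n(k-1)\geq2$. We denote the two groups above by $\LMod_{g,k}(\Sigma_0,\vB)$ and $\SMod_{g,k}(\Sigma_g)$. The second is called the {\it balanced superelliptic mapping class group}.

\p{Earlier work} Ghaswala and Winarski \cite{GW} computed the abelianization of $\LMod_{g,k}(\Sigma_0,\vB)$. They first present this group as an extension of a permutation group by the pure mapping class group. The presentation has fourteen families of relations, several of which are established case by case. Hirose and Omori \cite{HO} found a second presentation and computed the abelianization again, along with that of $\SMod_{g,k}(\Sigma_g)$. These are the only proofs we know of. Our goal is to reach the abelianization without presenting either group.

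\subsection{Results}
We give a new proof of the main theorems of \cite{GW}, which are the following.

\begin{thm}\label{abelianization}
For all $n\geq1$ and $k\geq3$,
\[
H_1(\LMod_{g,k}(\Sigma_0,\vB);\ZZ)\cong
\begin{cases}
\ZZ/2\ZZ\times\ZZ/2\ZZ\times\ZZ&\text{if $n$ is odd,}\\
\ZZ/2\ZZ\times\ZZ&\text{if $n$ is even.}
\end{cases}
\]
\end{thm}

\begin{thm}\label{betti}
For all $n\geq1$ and $k\geq3$, the group $H_1(\SMod_{g,k}(\Sigma_g);\ZZ)$ is infinite, is not cyclic, and has rank $1$.
\end{thm}

\p{The method} Two counts of crossings show that the abelianization in Theorem \ref{abelianization} is
\[
\ZZ^2/\langle(2n,n+1)\rangle\times\ZZ/2\ZZ.
\]
The vector $(2n,n+1)$ comes from a single strand that travels around all the others, $n$ of which share its parity and $n+1$ of which do not. The factor $\ZZ/2\ZZ$ comes from a half turn of the sphere. Apart from elementary facts about braids and covering spaces, the only input to Theorem \ref{abelianization} is the classical description of the full group $\Mod(\Sigma_0,\vB)$ as a quotient of the braid group. The presentations of \cite{GW,HO} are neither used nor reproved.

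\p{Related ideas} Crossing numbers of pairs of strands are classical; see \cite{BGKN} for a systematic account. The closest precedent for our method is due to Beck \cite[Proposition 10]{beck}, who builds on Brou\'e--Malle--Rouquier \cite{BMR}. He shows that the preimage of a reflection subgroup in a braid group has free abelianization, with one generator for each orbit of hyperplanes. Section \ref{crossings} adapts that idea, with direct proofs, to a permutation group that is not generated by reflections. The half turn appears as a generator in \cite{HO}, and Omori \cite{omori} generates the liftable group by three elements. The lifting criterion (Lemma \ref{lifting}) and the passage from Theorem \ref{abelianization} to Theorem \ref{betti} are due to Ghaswala and Winarski, and we include proofs of both.

\subsection{Applications and future work}
Our key lemma treats many quotients of one group of braids at once. As a second application we recover the sharp form of Theorem \ref{betti}, which is \cite[Theorem 1.2(1)]{HO}.

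\begin{thm}\label{sharp}
If $n$ is odd and $k$ is even, then
\[
H_1(\SMod_{g,k}(\Sigma_g);\ZZ)\cong\ZZ/2\ZZ\times\ZZ/4\ZZ\times\ZZ.
\]
In all other cases $H_1(\SMod_{g,k}(\Sigma_g);\ZZ)\cong H_1(\LMod_{g,k}(\Sigma_0,\vB);\ZZ)$.
\end{thm}

For any cyclic cover of the sphere, the liftable classes permute the pairs of branch points, and each orbit of pairs gives a crossing count.

\begin{ques}
Is there a uniform formula, in terms of these counts and the permutation action, for the abelianization of the liftable mapping class group of an arbitrary cyclic cover of the sphere?
\end{ques}

\p{Outline of paper} Section \ref{background} lists the classical facts that we use, and section \ref{covers} identifies the liftable classes. The crossing counts are introduced in section \ref{crossings}. The three theorems are proved in section \ref{abelianization_section}.

\section{Preliminary definitions and lemmas}\label{background}

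In this section we fix notation and state the results that we quote. Throughout, $N=2n+2$, products are composed from right to left, and $H_1(G)=G/[G,G]$.

\subsection{Braids}
Let $B_N$ be the braid group, with standard generators $\sigma_1,\ldots,\sigma_{N-1}$. Let $\Psi:B_N\to S_N$ send $\sigma_i$ to $(i\ \,i+1)$, and let $P_N=\ker\Psi$ be the pure braid group.

A {\it half-twist} is a conjugate of $\sigma_1$, and its {\it ends} are the two indices that it transposes. Each $\sigma_i$ is a half-twist, and every pair of indices occurs as the ends of a half-twist. Adding the relations $\sigma_i^2=1$ to $B_N$ gives the Coxeter presentation of $S_N$. Hence $P_N$ is generated by the squares of half-twists.

We need two particular braids:
\[
\Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{N-1}\cdots\sigma_1),\qquad
\rho=\sigma_1\cdots\sigma_{N-2}\,\sigma_{N-1}^2\,\sigma_{N-2}\cdots\sigma_1.
\]
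In $\Delta$ any two strands cross exactly once, and $\Psi(\Delta)$ is $i\mapsto N+1-i$. Its square is the central full twist $(\sigma_1\cdots\sigma_{N-1})^N$. The braid $\rho$ is pure. Its first strand crosses each other strand twice, and it has no other crossings. All crossings in $\Delta$ and $\rho$ are positive.

\subsection{Mapping class groups}
Choose a disk $U\subset\Sigma_0\setminus\{\infty\}$ with $\vB$ in its interior. Identify $B_N$ with the mapping class group of $(U,\vB)$, so that $a_i$ is the $i$th marked point. Extension by the identity defines a homomorphism $q:B_N\to\Mod(\Sigma_0,\vB)$.

\begin{thm}[Magnus; see {\cite[Theorem 4.5]{birman}}]\label{magnus}
The map $q$ is onto, and its kernel $R$ is the normal closure of $\rho$ and $\Delta^2$ in $B_N$.
\end{thm}

The next result is needed only for Theorems \ref{betti} and \ref{sharp}. It applies because $p$ is regular and $g\geq2$.

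\begin{thm}[Birman--Hilden \cite{BH}; see also \cite{MW}]\label{birmanhilden}
Projection to $\Sigma_0$ gives an exact sequence
\[
1\lra\ZZ/k\ZZ\lra\SMod_{g,k}(\Sigma_g)\lra\LMod_{g,k}(\Sigma_0,\vB)\lra1,
\]
in which $\ZZ/k\ZZ$ is generated by the class of $\zeta$.
\end{thm}

\section{The balanced superelliptic covers}\label{covers}

In this section we determine which braids give liftable mapping classes.

\p{Monodromy} Let $\gamma_i\in H_1(\Sigma_0\setminus\vB;\ZZ)$ be the class of a small counterclockwise loop around $a_i$. These classes generate. Take $\zeta$ to be multiplication of $y$ by $e^{2\pi\sqrt{-1}/k}$. By (\ref{curve}), the monodromy of the cover is
\[
\varphi:H_1(\Sigma_0\setminus\vB;\ZZ)\to\ZZ/k\ZZ,\qquad\varphi(\gamma_i)=(-1)^{i+1}.
\]
The rotationally symmetric surface in $\mathbb{R}^3$ used in \cite{GW} has the same monodromy. Indeed, the axis alternately enters and leaves the solid bounded by the surface, so the local rotation angles alternate in sign.

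\p{Parity} Let $W<S_N$ consist of the permutations $w$ for which $w(i)-i$ modulo $2$ is independent of $i$. Such a $w$ either preserves the parity of every index or reverses the parity of every index. Put $L=\Psi^{-1}(W)$, and let $L^+<L$ be the subgroup that preserves parity. Since $N+1$ is odd, $\Delta$ reverses parity. Thus $L=L^+\sqcup L^+\Delta$.

\begin{lem}\label{lifting}
A braid $\beta$ lies in $L$ if and only if $q(\beta)$ is liftable. Consequently $\LMod_{g,k}(\Sigma_0,\vB)\cong L/R$.
\end{lem}

\begin{proof}
Let $f$ represent $q(\beta)$ and let $w=\Psi(\beta)$, so that $f_*\gamma_i=\gamma_{w(i)}$. By covering space theory, $f$ lifts if and only if $f_*$ preserves $\ker\varphi$, that is, $\varphi f_*=u\varphi$ for some unit $u$ of $\ZZ/k\ZZ$. Evaluated on the $\gamma_i$, this condition says that $(-1)^{w(i)-i}=u$ for all $i$. Since $1\neq-1$ in $\ZZ/k\ZZ$, such a $u$ exists exactly when $w\in W$. The last assertion follows from Theorem \ref{magnus}.
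\end{proof}

\section{Half-twists and crossings}\label{crossings}

In this section we show that the class in $H_1(L)$ of a parity preserving braid is determined by two numbers. Call a pair of distinct indices $\{i,j\}$ {\it even} or {\it odd} according to the parity of $i-j$. The even pairs form one orbit of $W$, and the odd pairs form another.

\subsection{Conjugacy classes of half-twists}
We call a half-twist even or odd according to its pair of ends. For example, $s=\sigma_2\sigma_1\sigma_2^{-1}$ is even and $\sigma_1$ is odd. Put $t=\sigma_1^2$.

\begin{lem}\label{generators}
The group $L^+$ is generated by the conjugates of $s$ and $t$ by elements of $L$.
\end{lem}

\begin{proof}
Let $f\sigma_1f^{-1}$ and $h\sigma_1h^{-1}$ be half-twists that are both even or both odd. Choose $w\in W$ carrying the ends of the first to the ends of the second. Then $\Psi(h)^{-1}w\Psi(f)$ preserves $\{1,2\}$, so it equals $\Psi(c)$ for some $c\in\langle\sigma_1,\sigma_3,\sigma_4,\ldots,\sigma_{N-1}\rangle$. The braid $hcf^{-1}$ has permutation $w$, so it lies in $L$. Since $c$ commutes with $\sigma_1$, this braid conjugates the first half-twist to the second.

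The $L$-conjugates of $s$ and $t$ therefore include all even half-twists and the squares of all odd half-twists. The subgroup of $L^+$ that they generate contains the square of every half-twist, and so contains $P_N$. Its image in $S_N$ contains the transposition of every even pair, and so contains every parity preserving permutation. This subgroup is thus all of $L^+$.
\end{proof}

\subsection{The crossing homomorphism}
Label the strands of a braid $\beta$ by their initial positions. The signed number of crossings between two given strands is unchanged by the braid relations and by cancellation of $\sigma_i\sigma_i^{-1}$ or $\sigma_i^{-1}\sigma_i$, so it depends only on $\beta$. Let $e(\beta)$ be the sum of these numbers over the even pairs of strands, and let $o(\beta)$ be the sum over the odd pairs. Define
\[
\chi:L\to\QQ^2,\qquad\chi(\beta)=\bigl(e(\beta),\tfrac12o(\beta)\bigr).
\]
This is a homomorphism. Indeed, when two elements of $L$ are stacked, the strands of one are relabeled by an element of $W$, which preserves both kinds of pairs.

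In $s$, the strands $1$ and $3$ cross positively, and the other two crossings are between odd pairs and have opposite signs. In $t$, the strands $1$ and $2$ cross twice positively. Hence
\begin{equation}\label{values}
\chi(s)=(1,0),\qquad\chi(t)=(0,1).
\end{equation}

\begin{lem}\label{class}
Let $\beta\in L^+$ and write $\chi(\beta)=(x,y)$. Then $x$ and $y$ are integers, and $[\beta]=x[s]+y[t]$ in $H_1(L)$.
\end{lem}

\begin{proof}
The statement holds for $s$ and $t$ by (\ref{values}). It is preserved by products, inverses and conjugation in $L$. Now apply Lemma \ref{generators}.
\end{proof}

\begin{lem}\label{relators}
Let $v=(2n,n+1)$. Then $\chi(f\rho f^{-1})=v$ for every $f\in B_N$, and $\chi(\Delta^2)=(n+1)v$. In particular, $\chi(R)=\ZZ v$.
\end{lem}

\begin{proof}
Since $\rho$ is pure, a crossing of $f$ and its mirror image in $f^{-1}$ involve the same two strands of $f\rho f^{-1}$. Their contributions cancel. In the part that remains, one strand crosses each of the others twice. That strand belongs to $n$ even pairs and $n+1$ odd pairs, so $\chi(f\rho f^{-1})=v$.

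In $\Delta^2$ every pair of strands crosses twice. There are $n(n+1)$ even pairs and $(n+1)^2$ odd pairs, so $\chi(\Delta^2)=(n+1)v$. Finally, $R$ is generated by the central element $\Delta^2$ and the conjugates of $\rho$.
\end{proof}

\section{Abelianization}\label{abelianization_section}

In this section we prove the three theorems. They rest on the following lemma.

\begin{lem}\label{key}
Let $K$ be a normal subgroup of $L$ with $\Delta^2\in K\subseteq L^+$. Then
\[
H_1(L/K)\cong\ZZ^2/\chi(K)\times\ZZ/2\ZZ.
\]
\end{lem}

\begin{proof}
Since $\Delta^2\in K$, there is a homomorphism
\[
\theta:\ZZ^2\times\ZZ/2\ZZ\to H_1(L/K),\qquad\theta(x,y,z)=x[s]+y[t]+z[\Delta].
\]
Lemma \ref{class} says that $[\beta]=\theta(\chi(\beta),0)$ for all $\beta\in L^+$. It follows that $\theta$ vanishes on $\chi(K)\times\{0\}$ and, because $L=L^+\sqcup L^+\Delta$, that $\theta$ is onto.

Conversely, suppose that $\theta(x,y,z)=0$ with $z\in\{0,1\}$. Then $s^xt^y\Delta^z$ lies in $[L,L]K$. This subgroup is contained in $L^+$, so $z=0$. Applying $\chi$, which kills $[L,L]$, gives $(x,y)\in\chi(K)$. Thus $\ker\theta=\chi(K)\times\{0\}$.
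\end{proof}

\begin{proof}[Proof of Theorem \ref{abelianization}]
We have $\Delta^2\in R\subseteq P_N\subseteq L^+$. By Lemmas \ref{lifting}, \ref{relators} and \ref{key},
\[
H_1(\LMod_{g,k}(\Sigma_0,\vB))\cong\ZZ^2/\ZZ v\times\ZZ/2\ZZ\cong\ZZ\times\ZZ/d\ZZ\times\ZZ/2\ZZ,
\]
where $d=\gcd(2n,n+1)=\gcd(2,n+1)$. This is $2$ for odd $n$ and $1$ for even $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{betti}]
By Theorem \ref{birmanhilden}, the group $H_1(\SMod_{g,k}(\Sigma_g))$ maps onto $H_1(\LMod_{g,k}(\Sigma_0,\vB))$ with finite kernel, generated by $[\zeta]$. By Theorem \ref{abelianization} the target has rank $1$ and is not cyclic, so the same is true of the source.
\end{proof}

\p{The sharp form} This completes the proofs of the main theorems. For Theorem \ref{sharp} we apply Lemma \ref{key} to a smaller subgroup than $R$.

Fix a point $\omega\in p^{-1}(\infty)$. An element of $L$ is represented by a homeomorphism supported in $U$. This homeomorphism has exactly one lift fixing $\omega$, since the deck group acts simply transitively on $p^{-1}(\infty)$. Taking that lift defines a homomorphism $\lambda:L\to\SMod_{g,k}(\Sigma_g)$ whose projection to $\LMod_{g,k}(\Sigma_0,\vB)$ is $q$.

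\begin{lem}\label{lifts}
We have $\lambda(\Delta^2)=1$. Every $B_N$-conjugate of $\rho$ is sent by $\lambda$ to $\zeta$ or $\zeta^{-1}$, and both values occur.
\end{lem}

\begin{proof}
The braid $\Delta^2$ is the Dehn twist about $\partial U$. Spinning the complement of $U$ once about $\infty$ gives an isotopy from the identity to this twist. The isotopy fixes $\vB$ and $\infty$, so it lifts to an isotopy from the identity that fixes $\omega$. Hence $\lambda(\Delta^2)=1$.

Next, $\Delta^2=\rho\,(\sigma_2\cdots\sigma_{N-1})^{N-1}$, and the last factor is the Dehn twist about a curve enclosing $a_2,\ldots,a_N$. So a conjugate of $\rho$ has the form $\Delta^2T^{-1}$, where $T$ is the twist about a curve in $U$ enclosing all the branch points except one, say $a_i$. Every $i$ occurs in this way. The other side of the curve is a disk in $\Sigma_0$ containing $\infty$ and $a_i$.

Spinning this disk once about $a_i$ gives an isotopy from the identity to $T$ that fixes $\vB$. It moves $\infty$ along a loop of class $\varepsilon\gamma_i$, where the sign $\varepsilon$ depends only on the handedness of Dehn twists. The lifted isotopy runs from the identity to a lift $F$ of $T$ with $F(\omega)=\zeta^{\varepsilon\varphi(\gamma_i)}(\omega)$. Therefore $\lambda(T)$ is represented by $\zeta^{-\varepsilon\varphi(\gamma_i)}F$, and
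\[
\lambda(\Delta^2T^{-1})=\zeta^{\varepsilon\varphi(\gamma_i)}.
\]
The lemma follows, since $\varphi(\gamma_i)=(-1)^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The image of $\lambda$ contains $\zeta$ and projects onto $\LMod_{g,k}(\Sigma_0,\vB)$, so $\lambda$ is onto. Its kernel $K$ satisfies $\Delta^2\in K\subseteq R$. By Lemma \ref{key}, it remains to find the subgroup $\chi(K)$ of $\ZZ v$.

By Lemma \ref{lifts}, $K$ contains $\Delta^2$, $\rho^k$, and a product of two conjugates of $\rho$. By Lemma \ref{relators}, $\chi(K)$ then contains $(n+1)v$, $kv$ and $2v$. If $n+1$ or $k$ is odd, it follows that $\chi(K)=\ZZ v$, and we get the same group as in Theorem \ref{abelianization}.

Suppose that $n+1$ and $k$ are both even. Write an element of $K$ as a power of $\Delta^2$ times a product of conjugates of $\rho^{\pm1}$. Each of these conjugates maps to $\zeta^{\pm1}$ and $\zeta$ has even order, so there is an even number of them. Hence $\chi(K)=2\ZZ v$. Since $\gcd(4n,2n+2)=4$, we have $\ZZ^2/\chi(K)\cong\ZZ\times\ZZ/4\ZZ$.
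\end{proof}

\end{document}
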